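\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\vep}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\res}{\mathrm{res}}
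\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Differential calculus at roots of unity]
{Differential Calculus on Quantum Grassmann Manifolds at Roots of Unity:
A Cartier Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The de Rham complex of Heckenberger and Kolb is constructed at roots of unity,
for quantum Grassmann manifolds and all other quantized irreducible flag
manifolds. All odd orders $\ge3$ and an infinite family of even orders are
covered. The complex has classical dimension. The classification of irreducible
covariant first order calculi persists precisely if the Levi subgroup is its own
normalizer. The main result is a Cartier isomorphism in characteristic zero:
the cohomology of the quantum complex, with its Bockstein differential, is the
algebraic de Rham complex of a classical homogeneous space. At even order in
types $B$ and $C$ this space belongs to the Langlands dual group.
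\end{abstract}

\maketitle

Quantum Grassmann manifolds are among the few $q$-deformed spaces with a
canonical substitute for K\"ahler differentials. For transcendental $q$,
I.~Heckenberger and S.~Kolb \cite{HK01} showed that, apart from some cases of low
rank, they carry a single covariant first order differential calculus (FODC)
\cite{Wor} of classical dimension. The same authors then treated all quantized
irreducible flag manifolds $\cO_q(G/L)$. These have exactly two irreducible finite
dimensional covariant FODC \cite{HK04}, whose sum extends to a de Rham complex of
classical dimension \cite{HK06}. That complex is the basis of noncommutative
K\"ahler geometry on these spaces \cite{OB}, \cite{Mat}, and T.~Tanisaki has
recently given a new construction of it \cite{Tan}.

In all of this work $q$ is not a root of unity. The methods depend on the
assumption, since they use complete reducibility or the
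Bernstein--Gelfand--Gelfand resolution \cite{HK07}. So do the results: at a root of
unity the differential annihilates a large commutative subalgebra. To my
knowledge the calculus has not been studied there, and its cohomology was unknown.

A model for the answer is Cartier's theorem \cite{Car}, \cite[Thm.~7.2]{Katz}. It
states that in characteristic $p$ the cohomology of the de Rham complex of a smooth
affine variety is again an algebra of differential forms. Analogues at roots of
unity hold for the $q$-de Rham complex of a commutative ring with chosen
coordinates \cite{Scho}, and more generally in prismatic cohomology \cite{BS}.
Related computations exist for quantum vector spaces \cite{GH} and for finite
dimensional quotients of $\cO_q(\mathrm{SL}(2))$ \cite{GM}. On a quantum Grassmann
manifold, however, there are no coordinates which split the complex into
complexes in one variable.

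In this paper the complex $\Omega$ over $\cO_q(G/L)$ is constructed at a root of unity
$q$, and its cohomology algebra is determined. Differentiation with respect to $q$
gives a Bockstein differential $\delta$ on $H(\Omega)$. The main result, Theorem
\ref{main}, is a canonical isomorphism of differential graded algebras
\begin{equation*}
  \bigl(\Omega^\bullet(X),\dif\bigr)\xrightarrow{\ \sim\ }
  \bigl(H^\bullet(\Omega),\delta\bigr),\qquad X=G^\sharp/L^\sharp ,
\end{equation*}
where the left hand side is the algebraic de Rham complex of the affine variety
$X$. If $q$ has odd order, or if $G$ is simply laced, then $X=G/L$. Otherwise
$G^\sharp$ is of Langlands dual type. Thus the classical differential calculus is
recovered as the cohomology of the quantum one. It also turns out that the
classification theorem of \cite{HK04} remains true if and only if $L$ is its own
normalizer (Theorem \ref{class}). For the Grassmann manifold $\mathrm{Gr}(r,N)$
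this means $N\ne2r$.

The order of $q$ may be any odd number $\ge3$. It may also be any multiple of $4$
which is $\ge8$ if $G$ is simply laced, and any multiple of $8$ which is $\ge16$ in
types $B$ and $C$. The remaining roots of unity are not treated.

Several ideas are taken from earlier work. Forms are described by antisymmetric
tensors as in \cite{Wor}. Koszul complexes of quantum Schubert cells were
related to the calculus in \cite{KTS}, and the decomposition into two one-sided
complexes is modelled on \cite{HK07}. Powers of root vectors produce
cohomology classes as in \cite{GK}.

Sections \ref{tangent} and \ref{derham} give a construction of $\Omega$ which does not
use complete reducibility. In Section \ref{frob} the quantum Frobenius morphism is
used to prove an exactness property, which reduces all questions to a finite
dimensional complex. That complex is analysed in Section \ref{small}. The
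classification is obtained in Section \ref{classification} and the Cartier
isomorphism in Section \ref{cartier}.

Conventions for quantum groups are those of \cite{Jan}. Left and right are
interchanged with respect to \cite{HK01}. For an augmented algebra $H$ we write
$H^+=H\cap\ker\vep$.

\section{Quantum tangent space}\label{tangent}

Let $G$ be a simply connected simple complex algebraic group with simple roots
$\alpha_i$, fundamental weights $\varpi_i$ and weight lattice $P$. Short roots have
squared length $2$. Fix a simple root $\alpha_r$ which has coefficient one in the
highest root, let $L\subset G$ be the Levi subgroup belonging to the other simple
roots, and set $M=\frac12\dim G/L$. Type $G_2$ does not occur.

Put $v_i=v^{(\alpha_i,\alpha_i)/2}$ and $\cR=\C[v^{\pm1},(v_i^4-1)^{-1}]$. Let $U$ be
Lusztig's divided power form of the quantized enveloping algebra over $\cR$, with
\begin{equation*}
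  \Delta E_i=E_i\ot1+K_i\ot E_i,\qquad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i ,
\end{equation*}
and let $\A$ be the corresponding form of the quantized coordinate algebra
\cite{Lus09}. Both are free over $\cR$. We use the same letters after the base
changes to $\C$, $v\mapsto q$, and to $\C[h]/(h^n)$, $v\mapsto q+h$, where $q_i^4\ne1$.
A module is \emph{integrable} if it is locally finite and a sum of weight spaces
with weights in $P$. Over $\C$, the algebra $\A$ consists of the matrix
coefficients of the integrable $U$-modules.

Let $U_L\subset U$ be generated by the Cartan part $U^0$ and all $E_i^{(n)},F_i^{(n)}$ with
$i\ne r$, and let $U_L^{\ge0}$ be its positive Borel part. The algebra $U$ acts on
$\A$ by $u\lact a=a(\,\cdot\,u)$ and $a\ract u=a(u\,\cdot\,)$. The quantized flag manifold
is
\begin{equation*}
  \B=\cO_q(G/L)=\{a\in\A\,|\,k\lact a=\vep(k)a\text{ for all }k\in U_L\}.
\end{equation*}

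Choose a reduced expression for the longest element $w_0$ of the Weyl group which
begins with one for the longest element of $L$. In the resulting convex order the
positive roots of $L$ come first. They are followed by roots
$\beta_1,\dots,\beta_M=\alpha_r$. Convexity gives
\begin{equation}\label{convex}
  \begin{gathered}
  \beta_j+\alpha_i=\beta_k\ \Longrightarrow\ k<j,\\
  \text{no nonempty sum of roots preceding $\beta_j$ lies in $\Z\beta_j$.}
  \end{gathered}
\end{equation}
Let $x_j$ be Lusztig's root vector of weight $\beta_j$, and put
$T_+=\Lin\{x_1,\dots,x_M\}$. The Levendorskii--Soibelman relations \cite{LS} have the
form
\begin{equation}\label{LS}
  x_jx_i=v^{n_{ij}}x_ix_j+\sum_{i<a\le b<j}c^{ab}_{ij}\,x_ax_b\qquad(i<j).
\end{equation}
Over $\C(v)$, the space $T_+$ is the simple $U_L$-module generated by $E_r$ under the
adjoint action $k\cdot t=k_{(1)}tS(k_{(2)})$, see \cite{Zw}, \cite{KTS}. Computing the
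coproduct of $k\cdot E_r$ gives
\begin{equation}\label{copr}
  \Delta x_j=x_j\ot1+K_{\beta_j}\ot x_j+\sum_{i>j}k_{ji}\ot x_i ,
\end{equation}
with $k_{ji}\in U_L^{\ge0}$ of weight $\beta_j-\beta_i$. The ordered monomials in divided
powers of root vectors form an $\cR$-basis of the positive part of $U$
\cite[Ch.~41]{Lus}, and the elements $v_i+v_i^{-1}$ are invertible. Hence \eqref{LS},
\eqref{copr} and the $U_L$-stability of $T_+$ hold over $\cR$.

There is a Hopf algebra automorphism $\vartheta$ of $U$ over $\C$ given by
\begin{equation*}
  v\mapsto v^{-1},\qquad K_i\mapsto K_i,\qquad E_i\mapsto F_iK_i,\qquad
  F_i\mapsto K_i^{-1}E_i .
\end{equation*}
Put $x_{-j}=\vartheta(x_j)$, $T_-=\vartheta(T_+)$ and $T=T_+\oplus T_-$. Statements about $T_-$
at $q$ follow from those about $T_+$ at $q^{-1}$, and will not be proved separately.
By the PBW theorem and $U_L$-stability, the products
\begin{equation}\label{basis}
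  x_1^{(a_1)}\cdots x_M^{(a_M)}\,x_{-1}^{(b_1)}\cdots x_{-M}^{(b_M)}
\end{equation}
form a basis of $U$ as a right $U_L$-module. The same is true with the two groups of
factors interchanged.

For $t\in T$ write $\Delta t=t\ot1+t_{(-1)}\ot t_{(0)}$, where
$t_{(-1)}\ot t_{(0)}\in U_L\ot T$. This coaction makes $T$ a Yetter--Drinfeld module
over $U_L$, with braiding
\begin{equation*}
  \sigma(t\ot t')=t_{(-1)}\cdot t'\ot t_{(0)} .
\end{equation*}
Let $m:T\ot T\to U$ be the multiplication, and define
\begin{equation*}
  R_\pm=\ker m|_{T_\pm\ot T_\pm},\qquad R_0=(1-\sigma)(T_+\ot T_-),\qquad
  R=R_+\oplus R_0\oplus R_- .
\end{equation*}
The relations \eqref{LS} form a basis of $R_+$, also after base change.

\begin{lemma}\label{sigma}
One has $\sigma|_R=-\id$ and $m(R)\subset U_L^+$. The spaces $R_\pm$ are Yetter--Drinfeld
submodules of $T\ot T$.
\end{lemma}

\begin{proof}
The maps $\sigma$ and $m$ are $U_L$-linear. Over $\C(v)$ the module $T_+\ot T_-$ is
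generated by $\xi=E_r\ot F_rK_r$, the product of a lowest and a highest weight
vector. One has $\sigma\xi=v_r^{-2}F_rK_r\ot E_r$. Hence $\sigma^2\xi=\xi$ and
$m(1-\sigma)\xi=[E_r,F_r]K_r\in U_L^+$. This proves the claims on $R_0$ over $\C(v)$, and
by \eqref{basis} over $\cR$.

Let $\xi\in R_\pm$. Modulo $UU_L^+\ot U$ one has
\begin{equation*}
  \Delta(tt')\equiv tt'\ot1+(1+\sigma)(t\ot t')+1\ot tt'\qquad(t,t'\in T).
\end{equation*}
As $T$ embeds into $U/UU_L^+$, the equation $\Delta m(\xi)=0$ implies $(1+\sigma)\xi=0$. The
component of the same equation in $U_L\ot U$ shows that $R_\pm$ is a subcomodule.
\end{proof}

Define $U_L$-modules
\begin{equation*}
  \Lambda_k=\bigcap_{i}T^{\ot i}\ot R\ot T^{\ot(k-2-i)},\qquad
  \Lambda^\pm_k=\Lambda_k\cap T_\pm^{\ot k},
\end{equation*}
where $\Lambda_0$ is the trivial module and $\Lambda_1=T$. Let $\cS$ be the quadratic
algebra with generators $T_+$ and relations $R_+$.

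\begin{lemma}\label{Lambda}
\begin{enumerate}
\item The ordered monomials in $x_1,\dots,x_M$ form a basis of $\cS$. Over $\C$ the
algebra $\cS$ is Koszul. The module $\Lambda^+_k$ is free, with a basis dual to the
words $x_{j_1}\ot\dots\ot x_{j_k}$, $j_1>\dots>j_k$.
\item Projection onto the tensors in which all factors from $T_+$ come first is an
isomorphism $\Lambda_k\to\bigoplus_{a+b=k}\Lambda_a^+\ot\Lambda_b^-$. The same holds with $+$
and $-$ interchanged.
\end{enumerate}
In particular $\Lambda_k$ is free of rank $\binom{2M}{k}$ and compatible with base change.
\end{lemma}

\begin{proof}
1. The ordered monomials span $\cS$ by \eqref{LS}, and their images in $U$ are
independent over $\cR$. So every specialization of $\cS$ is a PBW algebra. It is
therefore Koszul, and the strictly decreasing words give a basis of its quadratic
dual \cite[Ch.~4]{PP}. As this holds at every point of $\mathrm{Spec}\,\cR$, they give a
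basis over $\cR$. The module $\Lambda_k^+$ is dual to the degree $k$ part of the
quadratic dual.

2. Each $\sigma_i$ acts on $\Lambda_k$ by $-1$, so the projection is injective. Given
$\xi\in\Lambda_a^+\ot\Lambda_b^-$, form the sum $\sum_w\mathrm{sgn}(w)\sigma_w\xi$ over all
$(a,b)$-shuffles, and consider the positions $i,i+1$. The terms with different
signs in these positions combine in pairs $w,s_iw$ to give $R_0$ there. In any other
term $\sigma_w$ has moved two adjacent factors as a block, and Lemma \ref{sigma} shows
that they remain in $R_\pm$. Hence the sum lies in $\Lambda_k$. It projects to $\xi$.
\end{proof}

\section{The de Rham complex}\label{derham}

Let $\cF$ be a left module algebra over a Hopf subalgebra of $U$ which contains $U_L$
and $T$. Put $\Omega^k(\cF)=\Hom_{U_L}(\Lambda_k,\cF)$. Using the inclusions
$\Lambda_{k+l}\subset\Lambda_k\ot\Lambda_l$ and $\Lambda_{k+1}\subset T\ot\Lambda_k$, define
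\begin{equation}\label{dga}
  (\phi\psi)(\xi\ot\xi')=\phi(\xi)\psi(\xi'),\qquad
  (\dif\phi)(t\ot\xi)=t\lact\phi(\xi).
\end{equation}

\begin{proposition}\label{isdga}
$\Omega(\cF)$ is a differential graded algebra.
\end{proposition}

\begin{proof}
The maps in \eqref{dga} are $U_L$-linear, and the product is associative. For $\phi$ of
degree $k$ one has
\begin{equation*}
  t\lact\bigl(\phi(\xi)\psi(\xi')\bigr)=\bigl(t\lact\phi(\xi)\bigr)\psi(\xi')
   +\phi(t_{(-1)}\cdot\xi)\bigl(t_{(0)}\lact\psi(\xi')\bigr).
\end{equation*}
The map $t\ot\xi\mapsto t_{(-1)}\cdot\xi\ot t_{(0)}$ is $\sigma_k\cdots\sigma_1$, which acts on
$\Lambda_{k+l+1}$ by $(-1)^k$. This is the Leibniz rule.

Since $m(R)\subset U_L$, one has $\dif^2\phi=\phi\circ J_k$, where
$J_k:\Lambda_{k+2}\to\Lambda_k$ is the restriction of the map $\rho\ot\xi\mapsto m(\rho)\cdot\xi$ on
$R\ot\Lambda_k$. By Lemma \ref{sigma}, $J_0=0$. For $k\ge1$, multiply the first three
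tensor factors of an element $\xi\in\Lambda_{k+2}$ and regard the result as an element of
$U\ot_{U_L}T^{\ot(k-1)}$. This module contains $T^{\ot k}$ by \eqref{basis}. The two
ways of bracketing the product give $J_k\xi=(\id\ot J_{k-1})\xi$. Hence $J_k=0$ for all
$k$.
\end{proof}

The numbers of factors from $T_+$ and $T_-$ define a bigrading of $\Omega(\cF)$. Thus
$\dif=\dif_++\dif_-$, where $\dif_\pm$ are anticommuting derivations of square zero.

From now on the base ring is $\C$ unless stated otherwise, and
$\Omega=\Omega(\A)$. The coproduct of $\A$ makes $\Omega$ left covariant, and $\Omega^0=\B$.

\begin{lemma}\label{simple}
The $U_L$-modules $T_\pm$ are simple. The module $T$ embeds into an integrable
$U$-module, and the map $\B\to T^*$, $b\mapsto b|_T$, is surjective.
\end{lemma}

\begin{proof}
The weight spaces of $T_+$ are one dimensional, and its weights are connected by
$\alpha_i$-strings, $i\ne r$, with at most three elements. At the ends of a string with
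two or three elements, $[E_i,F_i]$ acts by $\pm1$ or $\pm(q_i+q_i^{-1})$. These numbers are
nonzero, so $E_i$ and $F_i$ connect all neighbours in the string. Hence $T_+$ is
simple.

Let $e$ be a lowest weight vector of weight $-\varpi_r$ and $e'$ a highest weight vector
of weight $\varpi_r$ in Weyl modules. Then $e\ot e'$ is $U_L$-invariant. The map
$t\mapsto t(e\ot e')$ is $U_L$-linear and nonzero on $E_r$ and $F_rK_r$, hence injective.
The matrix coefficients $u\mapsto f(u(e\ot e'))$ lie in $\B$ and separate $T$.
\end{proof}

Call a Hopf subalgebra $H\subset U$ containing $U^0$ \emph{exact} if $\A$ is injective as an
integrable $H$-module. Equivalently, $\Hom_H(-,\A)$ is exact on finite dimensional
integrable $H$-modules. Let $D=\A^H$ be the algebra of invariants. For exact $H$ the
theorems of Takeuchi \cite{Tak} and Schneider \cite[Thm.~I]{Sch} give the following,
see also \cite[Sect.~1]{MS}.
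\begin{enumerate}
\item[(E1)] $\A$ is faithfully flat as a left and right $D$-module, and the kernel of
the restriction $\A\to H^*$ is $D^+\A=\A D^+$.
\item[(E2)] The functor $N\mapsto N/D^+N$ is an equivalence from left covariant left
$D$-modules to comodules over $\A/D^+\A$.
\item[(E3)] Let $V,V'$ be finite dimensional $H$-submodules of integrable
$U$-modules. Then the functor in (E2) sends $\Hom_H(V,\A)$ to $V^*$, by evaluation at
$1\in U$, and multiplication is a bijection
$\Hom_H(V,\A)\ot_D\Hom_H(V',\A)\to\Hom_H(V\ot V',\A)$.
\end{enumerate}

\begin{proposition}\label{calculus}
If $U_L$ is exact, then $\Omega$ is generated by $\B$ and $\dif\B$, and
$\dim\Omega^k/\B^+\Omega^k=\binom{2M}{k}$.
\end{proposition}

\begin{proof}
By Lemma \ref{simple}, (E3) applies to $T^{\ot k}$ and $\Lambda_k$. It gives the
dimensions. The covariant submodule $\B\,\dif\B\subset\Omega^1$ maps onto $T^*$, so it equals
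$\Omega^1$ by (E2). By (E3) and exactness, the products of $k$ one-forms span
$\Omega^k$.
\end{proof}

If $q$ is not a root of unity, then $U_L$ is exact by complete reducibility. In that
case $\Omega^1$ is the FODC with quantum tangent space $T_+\oplus T_-$ of \cite{HK01},
\cite{HK04}. Its universal prolongation maps onto $\Omega$ and has dimension
$\binom{2M}{k}$ in degree $k$ \cite{HK06}. Hence $\Omega$ is the de Rham complex of
Heckenberger and Kolb.

\section{The Frobenius morphism}\label{frob}

For the rest of the paper $q$ is a root of unity. Let $\ell_i$ be the order of $q_i^2$.
We assume that $q$ is \emph{admissible}, that is,
\begin{equation*}
  \ell_i\ge3\quad\text{and}\quad q_i^{\ell_i^2}=1\qquad\text{for all $i$.}
\end{equation*}
These are the orders listed in the introduction. For a root $\beta$ conjugate to
$\alpha_i$ put $\ell_\beta=\ell_i$, and abbreviate $n_j=n_{-j}=\ell_{\beta_j}$.

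Let $G^\sharp$ be the simply connected group with roots $\ell_\beta\beta$ and weight lattice
$P^\sharp=\bigoplus_i\Z\ell_i\varpi_i$. Let $L^\sharp$ be its Levi subgroup for the nodes
$i\ne r$, and put $X=G^\sharp/L^\sharp$. Lusztig's Frobenius morphism
\cite[Ch.~35, 41.1.9]{Lus} has the following properties.
\begin{enumerate}
\item[(F1)] Every rational $G^\sharp$-module is an integrable $U$-module on which
$E_i,F_i$ act by zero and $E_i^{(\ell_i)},F_i^{(\ell_i)}$ act as the Chevalley generators.
This is compatible with tensor products. Every integrable $U$-module with
weights in $P^\sharp$ arises in this way. The same holds for $L^\sharp$ and $U_L$.
\item[(F2)] On such modules $x_{\pm j}^{(n_j)}$ acts as a nonzero root vector of
$G^\sharp$ for the root $\pm n_j\beta_j$.
\end{enumerate}
The condition $q_i^{\ell_i^2}=1$ removes the signs which occur in the general case.
By (F1) the commutative algebra $\cO(G^\sharp)$ is a Hopf subalgebra of $\A$. Put
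\begin{equation*}
  Z=\cO(X)\subset\B,\qquad \fm=Z^+ .
\end{equation*}

Let $U'$ be the Hopf subalgebra of $U$ generated by $U_L$, $E_r$ and $F_r$. It contains
$T$ by Lemma \ref{simple}. Let $\fs_\pm\subset U'$ be the subalgebra generated by $T_\pm$.
By Lemma \ref{Lambda} and \eqref{basis}, $\fs_+$ has the basis
\begin{equation*}
  x_1^{a_1}\cdots x_M^{a_M},\qquad 0\le a_j<n_j ,
\end{equation*}
and all other ordered monomials vanish in $U$. Lemma \ref{sigma} gives
$T_-T_+\subset T_+T_-+U_L$. Hence multiplication induces isomorphisms
\begin{equation}\label{Uprime}
  \fs_+\ot\fs_-\ot U_L\cong U'\cong\fs_-\ot\fs_+\ot U_L .
\end{equation}

For an integrable $U'$-module $N$, let $N^\sharp$ be the span of the weight vectors which
have weight in $P^\sharp$ and are annihilated by all $E_i$ and $F_i$.

\begin{lemma}\label{exact}
The subalgebras $U'$ and $U_L$ are exact. Moreover $\A^\sharp=\cO(G^\sharp)$ and
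$\A^{U'}=Z$.
\end{lemma}

\begin{proof}
Let $n\in N^\sharp$ and $j\ne r$. Then $E_j^{(b)}n=0$ for $0<b<\ell_j$. Since $\ell_j\ge3$,
the higher Serre relations \cite[7.1.5]{Lus} express $E_iE_j^{(\ell_j)}$, $i\ne j$, as a
combination of the $E_j^{(a)}E_iE_j^{(b)}$ with $b<\ell_j$. Thus $E_iE_j^{(\ell_j)}n=0$. The
commutation relations show that $E_j$ and all $F_i$ annihilate $E_j^{(\ell_j)}n$ as well.
The same argument applies to $F_j^{(\ell_j)}$. Hence $N^\sharp$ is a $U_L$-submodule, and by
(F1) a rational $L^\sharp$-module. If $N$ is a $U$-module, then $j=r$ is allowed too, and
$N^\sharp$ is a $G^\sharp$-module. This proves the last two claims.

Let $\fu$ be generated by $U^0$ and all $E_i,F_i$. The Steinberg module $\mathrm{St}$ is
projective and injective as an integrable $\fu$-module, see \cite{APW} for odd order
and \cite{Neg} in general. The injective $U$-module $\A$ is a direct summand of
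$\mathrm{St}\ot\mathrm{St}^*\ot\A$, so it is injective over $\fu$. Therefore the functor
\begin{equation*}
  V\longmapsto\Hom_\C(V,\A)^\sharp=\bigoplus_{\lambda\in P^\sharp}\Hom_\fu(\C_\lambda\ot V,\A)
\end{equation*}
is exact on finite dimensional integrable $U'$-modules. Its $L^\sharp$-invariants are
$\Hom_{U'}(V,\A)$. As $L^\sharp$ is reductive, $U'$ is exact. Finally
$\Hom_{U_L}(V,\A)=\Hom_{U'}(U'\ot_{U_L}V,\A)$, so $U_L$ is exact by \eqref{Uprime}.
\end{proof}

By Proposition \ref{calculus}, $\Omega$ is a covariant differential calculus over $\B$ of
classical dimension. It is also a flat limit in the parameter. Let $\Omega_{(n)}$ be the
algebra $\Omega(\A)$ over $\C[h]/(h^n)$, and put $\widehat\Omega=\varprojlim\Omega_{(n)}$.

\begin{lemma}\label{flat}
The sequences $0\to\Omega\xrightarrow{h^n}\Omega_{(n+1)}\to\Omega_{(n)}\to0$ are exact. Hence
$\widehat\Omega\cong\Omega[[h]]$ as a $\C[[h]]$-module.
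\end{lemma}

\begin{proof}
Only surjectivity needs proof. An element $\phi\in\Omega^k_{(n)}$ defines by pullback an
extension $0\to\A_{(1)}\to Y\to\Lambda_k\to0$ of $U_L$-modules over $\C[h]/(h^{n+1})$, where
$\A_{(1)}$ is the specialization of $\A$ at $q$. Since $\Lambda_k$ is free, the sequence
remains exact modulo $h$. There it splits by Lemma \ref{exact}. The resulting
retraction $Y\to Y/hY\to\A_{(1)}$ splits the original extension, and so $\phi$ lifts.
\end{proof}

For a closed form $\phi\in\Omega$ with lift $\tilde\phi\in\widehat\Omega$ define the \emph{Bockstein
differential} by
\begin{equation*}
  \delta[\phi]=[\,h^{-1}\dif\tilde\phi\bmod h\,].
\end{equation*}
It is a graded derivation of $H(\Omega)$ of degree one with $\delta^2=0$. It commutes with
the action $\ract$ of $U$, because this action lifts to $\widehat\Omega$.

\section{The complex $U'\ot_{U_L}\Lambda$}\label{small}

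Consider the finite dimensional complex of $U'$-modules
\begin{equation*}
  C_k=U'\ot_{U_L}\Lambda_k,\qquad \partial(u\ot t\ot\xi)=ut\ot\xi .
\end{equation*}
For a $U'$-module algebra $\cF$ one has $\Omega(\cF)=\Hom_{U'}(C,\cF)$. In particular
$\omega:=\Omega(U'^*)$ is the complex dual to $C$. Restriction of functionals from $U$ to
$U'$ is a homomorphism of differential graded algebras
\begin{equation*}
  \res:\Omega\to\omega .
\end{equation*}

Define differential graded subalgebras of $\omega$ by
\begin{equation*}
  \omega_+=\ker\dif_-\cap\,\omega^{\bullet,0},\qquad
  \omega_-=\ker\dif_+\cap\,\omega^{0,\bullet}.
\end{equation*}
They are dual to quotient complexes $C^\pm$ of $C$. By Lemma \ref{Lambda}(2), $C^+$ is the
quotient of $U'\ot_{U_L}\Lambda^+$ by the image of $U'T_-\ot\Lambda^+$. So by \eqref{Uprime} it
is the Koszul complex
\begin{equation*}
  C^+=\fs_+\ot\Lambda^+,\qquad H_k(C^+)=\Tor_k^{\cS}(\fs_+,\C).
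\end{equation*}
The products in $\omega$ are computed by the action of $U'$ on tensor products:
\begin{equation}\label{product}
  (\phi\psi)(u\ot\xi\ot\xi')=(\phi\ot\psi)\bigl(u\cdot((1\ot\xi)\ot(1\ot\xi'))\bigr).
\end{equation}

\begin{lemma}\label{tensor}
Multiplication $\omega_+\ot\omega_-\to\omega$ is an isomorphism of complexes.
\end{lemma}

\begin{proof}
It is a chain map by the Leibniz rule. The dual map $C\to C^+\ot C^-$ is $U'$-linear,
and by Lemma \ref{Lambda}(2) its image contains $\Lambda^+\ot\Lambda^-$. Both sides have the
same dimension, so it suffices to prove surjectivity.

Let $N_{a,b}\subset C^+\ot C^-$ be the part of degree $a$ in $\fs_+$ and degree $b$ in
$\fs_-$. We use induction on $a+b$. For $t\in T_+$ and $y\ot y'\in N_{a,b}$, a comparison of
weights gives $t(y\ot y')\in ty\ot y'+N_{a,b-1}$. This reduces the claim to $a=0$. For
$t\in T_-$ and $y\ot y'\in N_{0,b}$ one has $t(y\ot y')=t_{(-1)}\cdot y\ot t_{(0)}y'$. These
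elements span $N_{0,b+1}$, since the braiding $T_-\ot\Lambda^+\to\Lambda^+\ot T_-$ is
bijective.
\end{proof}

\begin{lemma}\label{bound}
One has $\dim H_k(C)\le\binom{2M}{k}$, and all weights of $H_k(C)$ lie in $P^\sharp$.
\end{lemma}

\begin{proof}
Filter $\cS$ by giving $x_j$ the degree $3^j$. By \eqref{LS} the algebra $\gr\cS$ is a
skew polynomial ring, and $\gr\fs_+$ is its quotient by the regular normal
sequence $x_1^{n_1},\dots,x_M^{n_M}$. The Koszul resolution for this sequence shows
that $\Tor_k^{\gr\cS}(\gr\fs_+,\C)$ has a basis indexed by the $k$-element subsets
$J\subset\{1,\dots,M\}$, with weights $\sum_{j\in J}n_j\beta_j$. The weight spaces of the bar
complex are finite dimensional. Hence its spectral sequence exhibits
$H_k(C^+)$ as a subquotient of this space, compatibly with weights. Now apply Lemma
\ref{tensor}.
\end{proof}

The chains
\begin{equation*}
  y_j=x_j^{(n_j-1)}\ot x_j\in C_1,\qquad j=\pm1,\dots,\pm M,
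\end{equation*}
are cycles. We denote their images in $C^\pm$ by the same symbols. The next lemma
is the key to the multiplicative structure.

\begin{lemma}\label{top}
\begin{enumerate}
\item For $j=1,\dots,M$ let $\eta_j\in\omega^1_+$ be a cocycle which is supported on the
weight space of weight $n_j\beta_j$ and satisfies $\eta_j(y_j)\ne0$. Then the class of
$\eta_M\cdots\eta_1$ in $H^M(\omega_+)$ is nonzero.
\item The algebra $\omega_+^0=\fs_+^*$ is generated by its part $T_+^*$ of degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T(j)=\Lin\{x_1,\dots,x_j\}$, let $\fs(j)\subset\fs_+$ be the subalgebra it generates, and
put $\Lambda(j)_k=\Lambda_k^+\cap T(j)^{\ot k}$. By \eqref{LS}, the ordered monomials in
$x_1,\dots,x_j$ span $\fs(j)$, and Lemma \ref{Lambda}(1) holds with $M$ replaced by $j$. By
\eqref{convex} the space
\begin{equation*}
  C(j)=\fs(j)\ot\Lambda(j)\subset C^+
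\end{equation*}
is stable under $T(j)$ and $U_L^{\ge0}$. Again by \eqref{convex}, the weight spaces of $C(j)$
with weights outside $\Z\beta_j$ form a submodule. Let $\overline C(j)$ be the quotient.
It has the basis $x_j^a\ot1$, $x_j^a\ot x_j$, where $0\le a<n_j$. The elements
$x_1,\dots,x_{j-1}$, and all elements of $U_L^{\ge0}$ of nonzero weight, act on it by zero.
Let $u\in\fs(j-1)$ have weight $\mu$. Then \eqref{copr} shows that $ux_j^a$ acts on
$\overline C(j)\ot C^+$ as
\begin{equation}\label{triang}
  (K_\mu\ot u)\,(x_j\ot1+K_{\beta_j}\ot x_j)^a .
\end{equation}

1. Let $e_j\in\Lambda(j)_j$ be the element in which $x_j\ot\dots\ot x_1$ has coefficient one.
The part of $\Lambda(j)_{j-1}$ of weight $\beta_1+\dots+\beta_{j-1}$ is spanned by $e_{j-1}$.
Hence
\begin{equation*}
  e_j\in x_j\ot e_{j-1}+T(j-1)\ot\Lambda(j)_{j-1}.
\end{equation*}
The chain $c_j=x_1^{n_1-1}\cdots x_j^{n_j-1}\ot e_j$ is a cycle, because its first factor
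has maximal degree in $\fs(j)$.

Let $\eta\in\omega_+^{j-1}$ and evaluate $\eta_j\eta$ on $c_j$ by \eqref{product}. The first tensor
factor stays in $C(j)$, and $\eta_j$ factors through $\overline C(j)$. So only the term
$x_j\ot e_{j-1}$ of $e_j$ contributes, and \eqref{triang} applies with $a=n_j-1$. The first
factor reaches the weight $n_j\beta_j$ only if every $x_j$ acts on it. Therefore
\begin{equation*}
  (\eta_j\eta)(c_j)=\kappa_j\,\eta_j(y_j)\,\eta(c_{j-1}),\qquad\kappa_j\in\C\setminus\{0\},
\end{equation*}
where $c_0=1$. By induction $(\eta_M\cdots\eta_1)(c_M)\ne0$.

2. We have to show that the coalgebra $C_0^+=\fs_+$ has no primitive weight vector
$u\ne0$ of degree $\ge2$. Choose $j$ minimal with $u\in\fs(j)$, and write $u=\sum_au_ax_j^a$
with $u_a\in\fs(j-1)$. By \eqref{triang} and the $q$-binomial formula, the component of
$u\cdot(1\ot1)$ in $x_j\ot C_0^+$ is $x_j\ot\sum_{a\ge1}\lambda_au_ax_j^{a-1}$. Here
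$\lambda_a\ne0$ for $1\le a<n_j$. The second factor is thus nonzero and of positive degree,
so $u$ is not primitive.
\end{proof}

\section{Classification}\label{classification}

Since $\A$ is faithfully flat over $\B$, left covariant FODC $\Gamma$ over $\B$ correspond
bijectively to right ideals $I\subset\B^+$ of $\B$ which are stable under $\ract U_L$
\cite{Her}. The dimension of $\Gamma$ is $\dim\B^+/I$. A nonzero FODC is \emph{irreducible}
if it has no nonzero proper covariant quotient, that is, if $I$ is maximal among the
proper subspaces of $\B^+$ of this kind. The calculi $\Gamma_+=(\Omega^{1,0},\dif_+)$ and
$\Gamma_-=(\Omega^{0,1},\dif_-)$ correspond to the annihilators of $T_+$ and $T_-$ in $\B^+$.

\begin{lemma}\label{cotangent}
One has $\B^+/(\B^+)^2\cong T^*$. Moreover $\fm\B=\B\fm$, this ideal contains a power of
$\B^+$, and $\B$ is a finitely generated left and right $Z$-module.
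\end{lemma}

\begin{proof}
Let $\fn$ be the augmentation ideal of $\omega^0$. The number of factors from $T$ defines a
coalgebra filtration of $C_0$ which starts with $\C$, so $\fn$ is nilpotent. The
elements of $T\subset C_0$ are primitive. Lemmas \ref{tensor} and \ref{top}(2) therefore
give $\fn/\fn^2\cong T^*$. By Lemma \ref{simple} the map $\res:\B\to\omega^0$ is surjective. By
(E1) for $U'$ and for $U_L$, its kernel is $\B\cap\fm\A=\fm\B$, and likewise $\B\fm$. Hence
this ideal contains a power of $\B^+$. Any finite dimensional subcomodule of $\B$
which maps onto $\omega^0$ generates $\B$ as a left $Z$-module by (E2). The right handed
version of (E2) gives the same on the right.

It remains to prove $\fm\subset(\B^+)^2$. Let $\mathcal I=\B^+\A=\A\B^+$ be the kernel of
$\A\to U_L^*$. By (E1) one has $\B\cap\mathcal I^2=(\B^+)^2$. Let $\mathcal J\subset\cO(G^\sharp)$ be
the ideal of $L^\sharp$. Then $\fm\subset\mathcal J\subset\mathcal I$, so it suffices to show
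$\mathcal J\subset\mathcal I^2$. The quotient $\mathcal J/(\mathcal J\cap\mathcal I^2)$ is a
homogeneous quotient bundle of the conormal bundle of $L^\sharp$ in $G^\sharp$. Hence it is
zero if the differentials at $1$ of the elements of $\mathcal J\cap\mathcal I^2$ span the
conormal space.

Let $\beta=w\alpha_i$ be a root which is not a root of $L$. Let $c\in\A$ be the matrix
coefficient between the extremal weights $w\varpi_i$ and $ws_i\varpi_i$ of the Weyl module
with highest weight $\varpi_i$. These weights differ by $\beta$, so $c\in\mathcal I$ and
$c^{\ell_i}\in\mathcal I^2$. Now $c^{\ell_i}$ is the corresponding extremal coefficient of a
module with highest weight $\ell_i\varpi_i$. Extremal weight spaces survive in the simple
quotient, which by (F1) is the $i$-th fundamental module of $G^\sharp$. Thus
$c^{\ell_i}\in\mathcal J$, and its differential at $1$ is dual to a root vector for
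$-\ell_\beta\beta$. These differentials span the conormal space.
\end{proof}

\begin{theorem}\label{class}
Let $q$ be an admissible root of unity. The calculi $\Gamma_+$ and $\Gamma_-$ are
irreducible, nonisomorphic and of dimension $M$. They are the only irreducible
finite dimensional left covariant FODC over $\cO_q(G/L)$ if and only if
$-w_0\alpha_r\ne\alpha_r$, that is, if and only if $L$ is its own normalizer.
\end{theorem}

\begin{proof}
By Lemmas \ref{simple} and \ref{cotangent}, the calculi $\Gamma_\pm$ are exactly the
irreducible ones whose ideal contains $(\B^+)^2$. The fixed points of $L^\sharp$ in $X$ form
the group $N(L^\sharp)/L^\sharp$. It is trivial if $-w_0\alpha_r\ne\alpha_r$ and has order two
otherwise. The same is true of $N(L)/L$.

Assume that it is trivial, and let $I$ define an irreducible finite dimensional
calculus. Then $I\cap Z$ is an $L^\sharp$-stable ideal of finite codimension in $Z$. Since
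$L^\sharp$ is connected, the zero set of this ideal consists of fixed points. So $I$
contains a power of $\fm$, and by Lemma \ref{cotangent} a power of $\B^+$. This implies
$I+(\B^+)^2\ne\B^+$. By maximality $I\supset(\B^+)^2$.

Assume now that there is a second fixed point, with maximal ideal $\fm'\subset Z$. The
right ideal $\fm'\B$ is $U_L$-stable. It is proper by (E1) and has finite codimension by
Lemma \ref{cotangent}. Write $1=z+z'$ with $z\in\fm$ and $z'\in\fm'$, and put
$I=\B^+\cap\fm'\B$. Then $z\in\B^+\setminus I$, so $I$ defines a nonzero finite dimensional
calculus. The identity $b=zb+z'b$ shows that $\B^+=(\B^+)^2+I$. Hence no irreducible
quotient of this calculus is isomorphic to $\Gamma_+$ or $\Gamma_-$.
\end{proof}

\section{The Cartier isomorphism}\label{cartier}

Let $\Omega^\bullet(X)=\bigwedge_Z^\bullet\Omega^1_{Z/\C}$ be the algebraic de Rham complex of
$X=G^\sharp/L^\sharp$. Note that $H^0(\Omega)=\A^{U'}=Z$ by Lemma \ref{exact}.

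\begin{theorem}\label{main}
Let $q$ be an admissible root of unity, and let $\Omega$ be the de Rham complex of the
quantized irreducible flag manifold $\cO_q(G/L)$. Then
\begin{equation*}
  \gamma(z_0\,\dif z_1\wedge\dots\wedge\dif z_k)=z_0\,\delta z_1\cdots\delta z_k,\qquad z_i\in Z,
\end{equation*}
defines a $G^\sharp$-equivariant isomorphism of differential graded algebras
\begin{equation*}
  \gamma:\bigl(\Omega^\bullet(X),\dif\bigr)\longrightarrow\bigl(H^\bullet(\Omega),\delta\bigr).
\end{equation*}
In particular $H^\bullet(\Omega)$ is graded commutative, and $H^k(\Omega)$ is a finitely
generated projective $Z$-module of rank $\binom{2M}{k}$.
\end{theorem}

\begin{proof}
The proof consists of four steps.

\textbf{Step 1:} $H^k(\Omega)$ is the module of sections of the homogeneous vector bundle
on $X$ with fibre $H^k(\omega)$. Evaluation at the base point is given by $\res$.

\textit{Proof of Step 1:} Since $\Omega=\Hom_{U'}(C,\A)$ and $U'$ is exact, restriction to
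cycles gives
\begin{equation*}
  H^k(\Omega)=\Hom_{U'}(H_k(C),\A).
\end{equation*}
By Lemma \ref{bound} the weights of $H_k(C)$ lie in $P^\sharp$. As $\ell_i\ge3$, no simple
root lies in $P^\sharp$, so all $E_i$ and $F_i$ act on $H_k(C)$ by zero. Hence $H_k(C)$ is an
$L^\sharp$-module, and every $U'$-linear map from it to $\A$ takes values in
$\A^\sharp=\cO(G^\sharp)$. Thus
\begin{equation}\label{bundle}
  H^k(\Omega)=\Hom_{L^\sharp}\bigl(H_k(C),\cO(G^\sharp)\bigr).
\end{equation}
This is the asserted module of sections, with $G^\sharp$ acting through $\ract$.

\textbf{Step 2:} $\gamma$ is a well defined equivariant homomorphism of differential
graded algebras.

\textit{Proof of Step 2:} The elements $z\in Z$ are $U'$-invariant. Therefore, under
\eqref{bundle}, left and right multiplication by $z$ correspond to left and right
multiplication of the values by $z$. As $\cO(G^\sharp)$ is commutative, $Z$ is central in
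$H^\bullet(\Omega)$. So the derivation $\delta:Z\to H^1(\Omega)$ factors through $\Omega^1_{Z/\C}$.
Applying $\delta$ to $z\,\delta z'=\delta z'\,z$ gives $\delta z\,\delta z'=-\delta z'\,\delta z$. Hence
$\gamma$ is a well defined algebra homomorphism, and $\gamma\dif=\delta\gamma$ because
$\delta^2=0$. It is equivariant since $\delta$ and the product are.

\textbf{Step 3:} The map $\res\circ\delta:Z\to H^1(\omega)$ is surjective, and the cycles $y_j$
represent a basis of $H_1(C)$.

\textit{Proof of Step 3:} Let $z\in Z$ have the lift $\tilde z\in\widehat\Omega^0$. For generic
$v$ one has $x_j^{(n_j-1)}x_j=[n_j]\,x_j^{(n_j)}$, where $[n_j]$ is the quantum integer for
the root $\beta_{|j|}$. It has a simple zero at $v=q$. Therefore
\begin{equation*}
  (\res\,\delta z)(y_j)=h^{-1}\tilde z\bigl(x_j^{(n_j-1)}x_j\bigr)\Big|_{h=0}
  =\lambda_j\,z\bigl(x_j^{(n_j)}\bigr),\qquad\lambda_j\ne0 .
\end{equation*}
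By (F2) the $2M$ functionals $z\mapsto z(x_j^{(n_j)})$ form a basis of the tangent space of
$X$ at the base point. So the pairing between $\res\,\delta Z$ and the classes of the $y_j$
has rank $2M$. Since $\dim H_1(C)\le2M$ by Lemma \ref{bound}, both claims follow.

\textbf{Step 4:} $\gamma$ is bijective.

\textit{Proof of Step 4:} By Lemma \ref{tensor} one has
$H_1(C)=H_1(C^+)\oplus H_1(C^-)$. For $j>0$ the class of $y_j$ lies in the first summand, has
weight $n_j\beta_j$, and is nonzero by Step 3. Hence there exist cocycles
$\eta_1,\dots,\eta_M\in\omega_+^1$ as in Lemma \ref{top}(1), and their product is nonzero in
$H^M(\omega_+)$. In the same way one finds $M$ cocycles in $\omega_-^1$ with nonzero product in
$H^M(\omega_-)$. By Lemma \ref{tensor} the product of all $2M$ classes is nonzero in
$H^{2M}(\omega)$.

By Steps 1 and 2, $\gamma$ is a morphism of homogeneous bundles of algebras. On the fibres
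at the base point it induces an algebra homomorphism
\begin{equation*}
  \bar\gamma:\textstyle\bigwedge^\bullet(\fm/\fm^2)\to H^\bullet(\omega).
\end{equation*}
It is surjective in degree one by Step 3, and so it is nonzero in degree $2M$. Every
nonzero ideal of an exterior algebra contains the top degree. Hence $\bar\gamma$ is
injective, and by Lemma \ref{bound} it is bijective. A morphism of homogeneous
vector bundles which is bijective on one fibre is an isomorphism.
\end{proof}

The theorem also determines the cohomology of the whole family near $q$.

\begin{cor}
There are isomorphisms of $\C[[h]]$-modules
\begin{equation*}
  H^k(\widehat\Omega)\cong H^k(X,\C)[[h]]\ \oplus\ \dif\Omega^{k-1}(X),
\end{equation*}
where $h$ acts by zero on the second summand.
\end{cor}

\begin{proof}
By Lemma \ref{flat} and the homological perturbation lemma, $\widehat\Omega$ is homotopy
equivalent to a complex $(H(\Omega)[[h]],hD)$ with $D\equiv\delta$ modulo $h$. Apply the
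perturbation lemma once more, to $(H(\Omega)[[h]],D)$. By Theorem \ref{main} and
Grothendieck's comparison theorem, its reduction modulo $h$ has cohomology
$H^\bullet(X,\C)$. This is concentrated in even degrees, because $X$ is an affine bundle over
a flag variety. So the complex is the direct sum of $H^\bullet(X,\C)[[h]]$, with zero
differential, and of complexes $W_k[[h]]\xrightarrow{\sim}W_k[[h]]$ in degrees $k-1,k$, where
$W_k\cong\dif\Omega^{k-1}(X)$. Multiplying the differential by $h$ gives the claim.
\end{proof}

For the quantum Grassmann manifolds of \cite{HK01}, Theorem \ref{main} identifies
$H^\bullet(\Omega)$ with the algebra of regular differential forms on
$\mathrm{GL}(N)/(\mathrm{GL}(r)\times\mathrm{GL}(N{-}r))$ at every admissible root of unity. In
types $B$ and $C$ at even order, the numbers $\ell_\beta$ for short and long roots differ by
a factor of two, and the two root lengths are exchanged. Then the quantum Lagrangian
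Grassmann manifold $\mathrm{Sp}(2n)/\mathrm{GL}(n)$ leads to $X=\mathrm{SO}(2n{+}1)/\mathrm{GL}(n)$, and
the odd quantum quadric leads to $X=\mathrm{Sp}(2n)/(\C^\times\times\mathrm{Sp}(2n{-}2))$. For
$n\ge2$ neither of these spaces is symmetric.

\end{document}
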